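\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,theorem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bE}{{\bf E}}

\title{Sharp finite dimensional approximations\\ for nonstationary graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph of a nonstationary $p$-dimensional time series is defined by its infinite dimensional inverse covariance operator, whereas a sample of length $n$ only gives access to the inverse of a finite covariance matrix. Basu and Subba Rao showed that, for fixed $p$, the rows of the two matrices at time $t$ differ by $O((np)^{1/2}d_t^{-K})$ in $\ell_1$. Here $d_t$ is the distance from $t$ to the unobserved time points and $K\geq 3/2$ is the order of decay of the inverse covariance. We obtain the sharp form of this result. The factor $n^{1/2}$ can be removed for every $K>0$. For $K>1/2$ we find the exact order of the worst case error, simultaneously in $n$, $t$ and $p$. For $K\leq 1/2$ we find the exact power of $p$.

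We also determine how much decay is needed. When $|j|^K$ is replaced by a general weight $w(|j|)$, the error is $O(1/w(d_t))$ if $\int^\infty \log w(x)/(x\log^2x)\,dx=\infty$. If the integral is finite, the error in the middle row can be as large as $n^{1/2-\varepsilon}$. The same integral decides whether Wiener's lemma holds in the Schur algebra with a doubling weight, which answers a question of Tessera. We also give an optimal, dimension-free approximation to the precision matrix of the discrete Fourier transforms, and a Baxter inequality for time-varying autoregressions.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graphical model records which components of a multivariate time series remain associated after the others have been accounted for. For stationary series the graph is read from the zeros of the inverse spectral density matrix \citep{dah00}. \citet{bsr} extended the theory to nonstationary series by working with the inverse $D=C^{-1}$ of the covariance operator of the whole series. In their framework a zero block of $D$ is a missing edge, and a Toeplitz block is a conditional relationship that is constant over time.

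A sample $\underline{X}_1,\ldots,\underline{X}_n$ does not reveal $D$. Its covariance matrix $C_n$ is a submatrix of $C$, but $\widetilde D_n=C_n^{-1}$ differs from the corresponding submatrix $D_n$ of $D$, because removing the unobserved variables creates new partial correlations. The finite sample theory therefore rests on a bound for this difference, which is Theorem 4.1 of \citet{bsr} (we use the numbering of their arXiv version). Suppose that $p$ is fixed, the spectrum of $C$ is bounded away from $0$ and $\infty$, and the rows of $D$ are summable against $|j|^K$, where $j$ is the lag and $K\geq3/2$. Their theorem states that the $\ell_1$ distance $\cE_n(t)$ between the rows of $\widetilde D_n$ and $D_n$ at time $t$ satisfies
\begin{equation}\label{eq:old}
\cE_n(t)=O\left(\frac{(np)^{1/2}}{d_t^{K}}\right),\qquad d_t=\min(t,n+1-t).
\end{equation}
This leaves three questions. Is the factor $n^{1/2}$ needed? How much decay is really required? How does the error depend on the dimension?

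The objective of this paper is to answer all three. We show that for every $K>1/2$ the largest possible value of $\cE_n(t)$ is, up to constants that do not depend on $n$, $t$ or $p$,
\begin{equation}\label{eq:new}
\sqrt{p\,\min(n,p^{1/K})}\;\min\left(1,\frac{\sqrt p}{d_t^{K}}\right).
\end{equation}
For fixed $p$ this is $d_t^{-K}$, and that rate holds for all $K>0$. By analogy with stationary series, one might hope that summability of the rows of $D$ is enough. It is not. For a general weight $w$ there is an exact threshold, which lies between logarithmic and polynomial growth. Above it there is no loss in $n$. Below it, almost all of the factor $n^{1/2}$ can occur. The following example shows where this factor comes from.

\vspace{1mm}
\noindent{\bf Toy Example } Take $p=1$ and $D=\Id-\rho T$, where $0<\rho<1/4$ and $T$ is the adjacency matrix of the following graph on the time points. Join an observed time $t$ to the unobserved time $n+1$ with coefficient $u\leq1$. Fix $B<n$. For $1\leq x\leq B$, join $n+1$ to $n+1+x$ with coefficient $B^{-1/2}$, and join $n+1+x$ to its mirror image $n-x$ with coefficient $1$. Then $\|T\|\leq4$ for every $B$, so the spectrum is under control. But each of the $B$ paths from $t$ back into the sample contributes $\rho^3uB^{-1/2}$ to the error, so that $\cE_n(t)\geq\rho^3uB^{1/2}$. A decay condition rules out one large star of this kind. It does not rule out many small stars joined by weak long links. Our results measure how much can be gained in this way.

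\vspace{1mm}
In Section \ref{sec:finite} we state the approximation theorem, its converse, and the exact order of the error. In Section \ref{sec:fourier} we turn to the discrete Fourier transforms (DFT), from which the graph is learnt. Section \ref{sec:var} deals with conditions on the covariance and with autoregressive approximations. Proofs are collected in the Appendix.

\vspace{1mm}
\noindent{\bf Background. } Two lines of earlier work are relevant.

\vspace{1mm}
\noindent\underline{\textit{Baxter's inequality.}} For stationary series, the difference between finite and infinite predictor coefficients is bounded by the tail of the latter, and absolute summability suffices \citep{bax62,cp93}. The proof of (\ref{eq:old}) adapts the method of \citet{mjk17}. It bounds the error in $\ell_2$, and $n^{1/2}$ is the cost of passing to $\ell_1$. \citet{dz23} and \citet{ksr24} prove Baxter inequalities for nonstationary series under polynomial decay of the covariances. The constants in the latter paper are dimension-free. We compare with it in Section \ref{sec:var}.

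\vspace{1mm}
\noindent\underline{\textit{Wiener's lemma for matrices.}} Matrices whose rows and columns are uniformly summable against a weight $w$ form a weighted Schur algebra. \citet{gl06} and \citet{sun07} showed that this property passes to the inverse for admissible weights with $w(x)\geq cx^\delta$ for some $\delta>0$. \citet{kb24} extended this to operator-valued entries under the same growth condition, and \citet{grs06} applied it to finite sections. For polynomial weights and fixed $p$, the removal of $n^{1/2}$ from (\ref{eq:old}) can be deduced from these results and identity (\ref{eq:schur}) below. What is new here is the threshold, its necessity, and the exact dependence on $p$. Wiener's lemma fails for $w\equiv1$ \citep{tes11}, and \citet[Section 1.4]{tes10} asked whether it holds on $\Z$ for logarithmic decay.

Our proofs borrow several ideas. Moving between $\ell_q$ norms in small steps is used by \citet{abk08}, \citet{ss09} and \citet{tes10}. We let the step size vary with the scale. Each step conjugates the matrix by a slowly varying function, as in \citet{ct73}, and the function is built from the vector being estimated, as in \citet{rdf84}. Branching as a source of counterexamples appears in \citet{tes11} and in an example of Kalton reported in \citet{tes10}. Neither example decays with the lag on $\Z$.

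\section{Finite dimensional approximation of the inverse covariance}\label{sec:finite}

\subsection{Definitions and notation}

Let $\{\underline X_t\}_{t\in\Z}$ be a centered, real, $p$-dimensional time series. We regard its covariance $C=({\bf C}_{t,\tau})$ as a matrix of $p\times p$ blocks indexed by time, acting on square summable $\R^p$-valued sequences. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\max}$ for the largest absolute entry. For $J,J'\subseteq\Z$, $A_{J,J'}$ is the corresponding submatrix of $A$. For symmetric $A$, $\lambda_1\leq A\leq\lambda_2$ means that the spectrum lies in $[\lambda_1,\lambda_2]$.

\begin{assumption}\label{as:lambda}
$0<\lambda_{\inf}\leq C\leq\lambda_{\sup}<\infty$.
\end{assumption}

Let $D=C^{-1}=(\bD_{t,\tau})$, $I=\{1,\ldots,n\}$ and $O=\Z\setminus I$. Thus $D_n=D_{I,I}$, $\widetilde D_n=(C_{I,I})^{-1}$, and $d_t$ is the distance from $t$ to $O$. The block inversion formula gives
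\begin{equation}\label{eq:schur}
E=(\bE_{t,\tau}):=D_n-\widetilde D_n=D_{I,O}\,D_{O,O}^{-1}\,D_{O,I}.
\end{equation}
The quantity bounded in (\ref{eq:old}) is
\[
\cE_n(t)=\max_{1\leq a\leq p}\sum_{\tau=1}^n\sum_{b=1}^p\big|[\bE_{t,\tau}]_{a,b}\big|\leq\sqrt p\,\sum_{\tau=1}^n\|\bE_{t,\tau}\|.
\]
A \emph{weight} is a non-decreasing function $w:[1,\infty)\to[1,\infty)$. It is \emph{doubling} if $w(2x)\leq c_ww(x)$ for all $x$. For a symmetric block matrix $A$ let
\[
[A]_w=\sup_s\sum_{t\neq s}w(|s-t|)\,\|A_{s,t}\|,
\]
and write $[A]_K$ when $w(x)=x^K$. We use two decay conditions.

\begin{assumption}\label{as:w}
$[D]_w\leq M$, where $w$ is a weight and $M>0$.
\end{assumption}

\begin{assumption}\label{as:K}
$\sup_t\sum_{j\neq0}|j|^K\|\bD_{t,t+j}\|_{\max}\leq M$, where $K>0$ and $M>0$.
\end{assumption}

With $K\geq3/2$, Assumption \ref{as:K} is the condition of \citet{bsr}. It implies $[D]_K\leq pM$, so for fixed $p$ it is a special case of Assumption \ref{as:w}.

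\subsection{A dimension-free bound}\label{sec:upper}

The condition that we place on the weight is
\begin{equation}\label{eq:cond}
\int_e^\infty\frac{\log w(x)}{x(\log x)^2}\,dx=\infty .
\end{equation}
It holds for $w(x)=x^K$ with any $K>0$, and for weights that grow like $\exp(\log x/\log\log x)$. It fails for weights that grow like $\exp(\log x/(\log\log x)^{2})$ or like a power of $\log x$.

\begin{theorem}\label{thm:upper}
Suppose Assumptions \ref{as:lambda} and \ref{as:w} hold and $w$ satisfies (\ref{eq:cond}). There is a constant $H$, depending only on $w$, $M$ and $\lambda_{\sup}$, such that for all $p$, $n$ and $1\leq t\leq n$
\[
\sum_{\tau=1}^n\|\bE_{t,\tau}\|\leq HM\sum_{s\notin\{1,\ldots,n\}}\|\bD_{t,s}\|\leq\frac{HM^2}{w(d_t)}.
\]
In particular, under Assumptions \ref{as:lambda} and \ref{as:K} with $p$ fixed, $\cE_n(t)=O(d_t^{-K})$ for every $K>0$.
\end{theorem}
\noindent{\bf PROOF} See Appendix \ref{app:upper}. \hfill$\Box$

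\vspace{2mm}
\noindent The first inequality has the classical Baxter form: the error in a row is at most a constant times the part of the row that was cut off. It follows from (\ref{eq:schur}) and the following uniform version of Wiener's lemma.

\begin{proposition}\label{prop:wiener}
Suppose $w$ satisfies (\ref{eq:cond}). Let $A$ be a symmetric block matrix indexed by a set $J\subseteq\Z$, with $0<\lambda_1\leq A\leq\lambda_2<\infty$ and $[A]_w\leq M$.
\begin{itemize}
\item[(i)] $\sup_s\sum_t\|[A^{-1}]_{s,t}\|\leq H$, where $H$ depends only on $w$, $M$ and $\lambda_1$.
\item[(ii)] If $w$ is doubling, then $[A^{-1}]_w$ is bounded by a constant that depends only on $w$, $M$, $\lambda_1$ and $\lambda_2$.
\end{itemize}
\end{proposition}
\noindent{\bf PROOF} See Appendix \ref{app:upper}. \hfill$\Box$

\subsection{Necessity of the condition on the weight}\label{sec:necessary}

Since $0\leq E\leq\lambda_{\inf}^{-1}$, Assumption \ref{as:lambda} alone gives $\cE_n(t)\leq(np)^{1/2}\lambda_{\inf}^{-1}$. We now show that when (\ref{eq:cond}) fails, the decay condition cannot lower the exponent $1/2$ in this trivial bound, even in the middle of the sample.

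\begin{theorem}\label{thm:necessary}
Suppose the weight $w$ does not satisfy (\ref{eq:cond}). For every $\varepsilon>0$ there is a univariate Gaussian time series which satisfies Assumption \ref{as:lambda} with $\lambda_{\sup}/\lambda_{\inf}\leq1+\varepsilon$, has $[D]_w<\infty$, and is such that
\[
\cE_n(n/2)\geq n^{1/2-\varepsilon}\quad\textrm{for infinitely many even }n.
\]
Moreover, $\sup_t\sum_\tau|{\bf C}_{t,\tau}|=\infty$.
\end{theorem}
\noindent{\bf PROOF} See Appendix \ref{app:necessary}. \hfill$\Box$

\vspace{2mm}
\noindent Thus (\ref{eq:cond}) is necessary and sufficient for the rows of $\widetilde D_n$ to approach those of $D_n$ as $d_t\to\infty$, for every series that satisfies Assumption \ref{as:lambda} and $[D]_w<\infty$.

\begin{remark}[Connection to Wiener's lemma]
For a doubling weight, Proposition \ref{prop:wiener}(ii) and Theorem \ref{thm:necessary} show that the weighted Schur algebra on $\Z$ is closed under inversion in $\ell_2$ if and only if (\ref{eq:cond}) holds. (A non-symmetric $A$ is handled by $A^{-1}=(A'A)^{-1}A'$.) So the polynomial growth required by \citet{gl06} can be relaxed, but the answer to Tessera's question on logarithmic decay is negative.
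\end{remark}

\subsection{The exact order of the error}\label{sec:exact}

We return to the entrywise condition of \citet{bsr} and allow $p$ to be arbitrary. Fix $0<\lambda_{\inf}<\lambda_{\sup}$, $M>0$ and $K>0$. Let $\cW(n,t,p)$ be the supremum of $\cE_n(t)$ over all $p$-dimensional series that satisfy Assumptions \ref{as:lambda} and \ref{as:K} with these constants.

\begin{theorem}\label{thm:exact}
There are $c_1,c_2>0$, depending only on $K$, $M$, $\lambda_{\inf}$ and $\lambda_{\sup}$, such that the following hold for all $p$, $n$ and $1\leq t\leq n$.
\begin{itemize}
\item[(i)] If $K>1/2$, then
\[
c_1\leq\frac{\cW(n,t,p)}{\sqrt{p\min(n,p^{1/K})}\,\min(1,\sqrt p\,d_t^{-K})}\leq c_2 .
\]
\item[(ii)] If $0<K\leq1/2$, let $j=\lfloor 1/(2K)\rfloor-1$ and $\beta=2^j\left(\frac1{2K}-j\right)$. Then
\[
\cW(n,t,p)\leq c_2\,p^{1+\beta}\{\log(ep)\}^{2^{j+1}}d_t^{-K},
\]
and $\cW(n,t,p)\geq c_1p^{1+\beta}d_t^{-K}$ whenever $d_t\geq(2p^{1/K})^{2^j}$.
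\end{itemize}
The lower bounds are attained by Gaussian series.
\end{theorem}
\noindent{\bf PROOF} See Appendix \ref{app:exact}. \hfill$\Box$

\vspace{2mm}
\noindent Part (i) covers the whole range $K\geq3/2$ of (\ref{eq:old}). It shows that the factor $n^{1/2}$ is real only until $n$ reaches $p^{1/K}$. It also shows that the middle rows are approximated uniformly over the class if and only if $p=o(n^{2K^2/(2K+1)})$.

Far from the boundary, the power of $p$ is $1+1/(2K)$ for all $K\geq1/4$. Below $1/4$ it grows exponentially in $1/K$. For example, $\beta=2,4,8$ at $K=1/4,1/6,1/8$.

\section{Approximations within the Fourier domain}\label{sec:fourier}

\citet{bsr} learn the graph from the precision matrix of the DFTs. With $\omega_k=2\pi k/n$, its $p\times p$ blocks are
\[
{\bf K}_n(\omega_{k_1},\omega_{k_2})=\frac1n\sum_{t,\tau=1}^n[\widetilde D_n]_{t,\tau}\,e^{-it\omega_{k_1}+i\tau\omega_{k_2}}.
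\]
Let ${\boldsymbol\Gamma}_t(\omega)=\sum_{r\in\Z}\bD_{t,t+r}e^{ir\omega}$ and
\[
\Delta_n=\max_{k_1,k_2}\left\|{\bf K}_n(\omega_{k_1},\omega_{k_2})-\frac1n\sum_{t=1}^n{\boldsymbol\Gamma}_t(\omega_{k_2})e^{-it(\omega_{k_1}-\omega_{k_2})}\right\|.
\]
If there is no edge between $a$ and $b$, the $(a,b)$ entry of every block of ${\bf K}_n$ is at most $\Delta_n$ in modulus. If the edge is time-invariant, this holds for the blocks with $k_1\neq k_2$. Proposition 4.1 of \citet{bsr} states that $\Delta_n=O(n^{-1})$ for fixed $p$ and $K\geq3/2$. We note that averaging (\ref{eq:old}) over $t$ only yields $O(n^{-1/2})$, because of the rows near the boundary. The next result confirms the stated rate and gives the optimal rate for every weight. It does not require (\ref{eq:cond}).

\begin{theorem}\label{thm:fourier}
Suppose Assumptions \ref{as:lambda} and \ref{as:w} hold. Then for all $p$ and $n$
\[
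\Delta_n\leq\frac{2M(1+\lambda_{\sup}M)}{n}\sum_{j=1}^n\frac1{w(j)}.
\]
For every weight there is a univariate series with $1/2\leq D\leq3/2$ and $[D]_w\leq1/2$ such that $\Delta_n\geq(8n)^{-1}\sum_{j=1}^nw(j)^{-1}$ for all $n$.
\end{theorem}
\noindent{\bf PROOF} See Appendix \ref{app:fourier}. \hfill$\Box$

\vspace{2mm}
\noindent For $w(x)=x^K$ the rate is $n^{-1}$ if $K>1$, $n^{-1}\log n$ if $K=1$, and $n^{-K}$ if $K<1$. For any unbounded weight $\Delta_n\to0$. The sparsity pattern therefore survives in the Fourier domain even for weights at which the approximation of the rows breaks down.

\section{Covariance conditions and autoregressive approximations}\label{sec:var}

It is often easier to check a condition on $C$ than on $D$. If $w$ is doubling and satisfies (\ref{eq:cond}), then Proposition \ref{prop:wiener}(ii) shows that under Assumption \ref{as:lambda} a bound on $[C]_w$ gives a bound on $[D]_w$, and conversely, with constants free of $p$. Theorems \ref{thm:upper} and \ref{thm:fourier} then hold under $[C]_w\leq M$, with different constants.

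The same tool gives Baxter's inequality for predictors. Let $\Phi_{t,j}$ be the coefficient of $\underline X_{t-j}$ in the projection of $\underline X_t$ on its entire past. Let $\Phi_{t,j}^{(m)}$ be the coefficient when only $m$ lags are used.

\begin{corollary}\label{cor:var}
Suppose Assumption \ref{as:lambda} holds, $[C]_w\leq M$, and $w$ satisfies (\ref{eq:cond}). Then for all $t$ and $m$
\[
\sum_{j=1}^m\|\Phi^{(m)}_{t,j}-\Phi_{t,j}\|\leq c\sum_{j>m}\|\Phi_{t,j}\|.
\]
If $w$ is doubling, the right hand side is at most $c'/w(m)$. The constants depend only on $w$, $M$, $\lambda_{\inf}$ and $\lambda_{\sup}$.
\end{corollary}
\noindent{\bf PROOF} See Appendix \ref{app:var}. \hfill$\Box$

\vspace{2mm}
\noindent When $\|{\bf C}_{t,t+j}\|=O(|j|^{-\kappa})$ with $\kappa>5/2$, Theorem 2.2 of \citet{ksr24} bounds the left hand side by $O((m^{-1}\log m)^{\kappa-3/2})$. The corollary gives $O(m^{-K})$ for every $K<\kappa-1$, and only needs $\kappa>1$. In this polynomial case one could also argue from the results of \citet{kb24}.

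\subsection*{Conclusion}

We have determined when, and how accurately, the inverse of a finite covariance matrix reproduces the operator that defines a nonstationary graphical model. Condition (\ref{eq:cond}) is the exact requirement on the decay, and (\ref{eq:new}) is the exact order of the error for $K>1/2$. For $K\leq1/2$ our upper and lower bounds differ by a power of $\log p$, and the lower bound is only proved far from the boundary. All our results concern population quantities. They control the approximation error in node-wise regression of the DFTs, but we have not studied the sampling error of that method.

\appendix

\section{Proofs for Section \ref{sec:finite}}

Let $\phi(y)=\log w(e^y)$. The integral in (\ref{eq:cond}) equals $\int_1^\infty\phi(y)y^{-2}dy$. As $\phi$ is non-decreasing, for $b>0$ and $k\geq0$
\begin{equation}\label{eq:dyadic}
\frac{\phi(2^kb)}{2^{k+1}b}\leq\int_{2^kb}^{2^{k+1}b}\frac{\phi(y)}{y^2}\,dy\leq\frac{\phi(2^{k+1}b)}{2^{k+1}b}.
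\end{equation}
Taking $b=\log2$ shows that (\ref{eq:cond}) is equivalent to $\sum_k2^{-k}\log w(2^{2^k})=\infty$.

\subsection{Proof of results in Section \ref{sec:upper}}\label{app:upper}

Let $\cX$ be either $\R^p$ with the Euclidean norm or the $p\times p$ matrices with the operator norm. In both cases we denote the norm by $|\cdot|$. For an $\cX$-valued sequence $x$, let $\|x\|_q$ be the $\ell_q$ norm of $(|x_s|)$. Block matrices act by left multiplication, and $\|A\|_{q\to q}$ is the induced norm. We use three standard facts.
\begin{itemize}
\item[(F1)] (Schur test) If all row and column sums of $(\|A_{s,t}\|)$ are at most $m$, then $\|A\|_{q\to q}\leq m$ for $1\leq q\leq\infty$.
\item[(F2)] (Neumann series) If $\|A^{-1}\|_{q\to q}\leq H$ and $\|F\|_{q\to q}\leq1/(2H)$, then $A+F$ is invertible and $\|(A+F)^{-1}\|_{q\to q}\leq2H$.
\item[(F3)] Let $A$ be symmetric and indexed by $J$, with $0<\lambda_1\leq A\leq\lambda_2$, and let $J_m=J\cap[-m,m]$. For square summable $y$, the sequence $A_{J_m,J_m}^{-1}(y|_{J_m})$, extended by zero, converges to $A^{-1}y$ in $\ell_2$. Indeed, it is the projection of $A^{-1}y$ on the sequences supported by $J_m$, for the inner product $\langle\cdot,A\,\cdot\rangle$.
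\end{itemize}
The first lemma moves a bound on the inverse from $\ell_q$ to a nearby $\ell_r$.

\begin{lemma}\label{lem:step}
Let $A$ be symmetric, invertible and indexed by a finite set $J\subset\Z$. Let $0<\alpha\leq1$, $0<\eta<1$ and $1\leq r<q\leq\infty$, with $\delta:=1/r-1/q\leq(1-\eta)\alpha$. Suppose $\|A^{-1}\|_{q\to q}\leq H$, and $S\geq1$ satisfies $2H[A]_\alpha\leq S^\alpha$. Then
\[
\|A^{-1}\|_{r\to r}\leq2H(3S/\eta)^\delta .
\]
\end{lemma}
\noindent{\bf PROOF} Fix $x$ with $\|x\|_r=1$, and for $s\in J$ define
\[
\psi(s)=\sum_{\tau\in J}|x_\tau|^r\,(1+|s-\tau|/S)^{-\alpha/\delta}>0 .
\]
Then $\psi(s)\geq|x_s|^r$. Since $\alpha/\delta-1\geq\eta/(1-\eta)$, comparison with an integral gives
\[
\sum_{s\in J}\psi(s)\leq1+\frac{2S}{\alpha/\delta-1}\leq\frac{3S}{\eta}.
\]
From $1+|t-\tau|/S\leq(1+|s-t|/S)(1+|s-\tau|/S)$ we get $\psi(s)\leq(1+|s-t|/S)^{\alpha/\delta}\psi(t)$ for all $s,t$. Hence $v=\psi^{-\delta}$ satisfies
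\[
\left|\frac{v(s)}{v(t)}-1\right|\leq(1+|s-t|/S)^\alpha-1\leq(|s-t|/S)^\alpha .
\]
Let $V$ be multiplication by $v$. By (F1), $\|VAV^{-1}-A\|_{q\to q}\leq[A]_\alpha S^{-\alpha}\leq1/(2H)$. By (F2), $\|VA^{-1}V^{-1}\|_{q\to q}\leq2H$. Next, $v(s)|x_s|\leq|x_s|^{1-r\delta}=|x_s|^{r/q}$ whenever $x_s\neq0$, so $\|Vx\|_q\leq1$. H\"older's inequality now gives
\[
\|A^{-1}x\|_r\leq\|\psi^\delta\|_{1/\delta}\,\|VA^{-1}x\|_q\leq(3S/\eta)^\delta\,2H,
\]
as required. \hfill$\Box$

\vspace{2mm}
We now repeat this step at a sequence of scales. Condition (\ref{eq:cond}) says that the step sizes have an infinite sum.

\begin{lemma}\label{lem:iterate}
Suppose $w$ satisfies (\ref{eq:cond}) and let $M,H>0$. There is a finite number $\Psi(H)$, depending only on $w$, $M$ and $H$, with the following property for either choice of $\cX$. If $A$ is symmetric, invertible and indexed by a finite set, $[A]_w\leq M$, and $\|A^{-1}\|_{q\to q}\leq H$ for some $q\in[1,\infty]$, then $\|A^{-1}\|_{1\to1}\leq\Psi(H)$.
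\end{lemma}
\noindent{\bf PROOF} For $k\geq0$ put
\[
R_k=2^{2^k},\qquad W_k=\min(w(R_k),R_k),\qquad H_k=W_k/M,\qquad a_k=\log_2W_k\in[0,2^k].
\]
These sequences are non-decreasing. For $k\geq1$ let $\delta_k=2^{-k-2}\max(0,a_k-a_{k-1}-3)\leq1/4$. We claim that, for $r\geq1$,
\begin{equation}\label{eq:claim}
\|A^{-1}\|_{q\to q}\leq H_{k-1}\ \textrm{ and }\ 0\leq\frac1r-\frac1q\leq\delta_k\quad\Longrightarrow\quad\|A^{-1}\|_{r\to r}\leq H_k.
\end{equation}
This is clear if $r=q$. Otherwise $\delta_k>0$, and so $W_k\geq8W_{k-1}$. Write $A=A^0+F$, where $A^0$ keeps the blocks with $|s-t|\leq R_k$. By (F1), the norm of $F$ on every $\ell_q$ is at most $M/w(R_k)\leq1/H_k$. By (F2), $\|(A^0)^{-1}\|_{q\to q}\leq2H_{k-1}$. Also $[A^0]_1\leq MR_k$, so that
\[
2\cdot2H_{k-1}\cdot[A^0]_1\leq4W_{k-1}R_k\leq R_k^2 .
\]
We apply Lemma \ref{lem:step} to $A^0$ with $\alpha=1$, $\eta=1/2$ and $S=R_k^2$. Since $\log_2(6R_k^2)\leq2^{k+2}$, this gives
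\[
\|(A^0)^{-1}\|_{r\to r}\leq4H_{k-1}(6R_k^2)^{\delta_k}\leq4H_{k-1}2^{a_k-a_{k-1}-3}=H_k/2 .
\]
Adding $F$ back by (F2) proves (\ref{eq:claim}).

By (\ref{eq:cond}), $\sum_k2^{-k}a_k=\sum_k\min\{1,2^{-k}\log_2w(R_k)\}=\infty$. In particular $H_k\to\infty$. Moreover,
\[
4\sum_{k=1}^m\delta_k\geq\sum_{k=1}^m2^{-k}(a_k-a_{k-1})-3\geq\frac12\sum_{k=1}^m2^{-k}a_k-\frac{a_0}2-3\longrightarrow\infty .
\]
Choose $k_0$ with $H_{k_0}\geq H$, and then $k_1$ with $\sum_{k_0<k\leq k_1}\delta_k\geq1$. Applying (\ref{eq:claim}) for $k=k_0+1,\ldots,k_1$ takes us from any $q$ to $r=1$. Thus we may take $\Psi(H)=H_{k_1}$. \hfill$\Box$

\vspace{2mm}
\noindent{\bf PROOF of Proposition \ref{prop:wiener}} To prove (i), first let $J$ be finite and $\cX=\R^p$. We have $\|A^{-1}\|_{2\to2}\leq1/\lambda_1$, so Lemma \ref{lem:iterate} gives $\|A^{-1}\|_{1\to1}\leq H':=\Psi(1/\lambda_1)$. By symmetry and duality, $\|A^{-1}\|_{\infty\to\infty}\leq H'$. This last bound also holds for matrix-valued sequences $x$, because
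\[
\|A^{-1}x\|_\infty=\sup_{e\in\R^p,\,|e|=1}\|A^{-1}(xe)\|_\infty\leq H'\|x\|_\infty .
\]
We use Lemma \ref{lem:iterate} a second time, with matrix-valued sequences and $q=\infty$, and obtain $\|A^{-1}\|_{1\to1}\leq H:=\Psi(H')$. Applying this to the sequence that equals the identity matrix at $s$ and vanishes elsewhere gives $\sum_t\|[A^{-1}]_{t,s}\|\leq H$. By symmetry this is (i). For infinite $J$, the matrices $A_{J_m,J_m}$ satisfy the same hypotheses, and (i) follows from (F3) and Fatou's lemma.

To prove (ii), set $w(0)=1$ and $\gamma=\log_2c_w$. Then $w(mx)\leq c_wm^\gamma w(x)$, and hence $w(|j_1+\cdots+j_m|)\leq c_wm^\gamma\sum_iw(|j_i|)$ for integers $j_i$. Let $\nu(A)=\sup_s\sum_t\|A_{s,t}\|$ and $\nu_w(A)=\sup_s\sum_tw(|s-t|)\|A_{s,t}\|$. It follows that
\begin{equation}\label{eq:product}
\nu_w(A_1\cdots A_m)\leq c_wm^\gamma\sum_{i=1}^m\nu_w(A_i)\prod_{l\neq i}\nu(A_l).
\end{equation}
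Write $A=A^0+F$, where $A^0$ keeps the blocks with $|s-t|\leq R$ for an integer $R$. If $M/w(R)\leq\lambda_1/2$, then $\lambda_1/2\leq A^0\leq2\lambda_2$. By (i), $\nu((A^0)^{-1})\leq H_0$ with $H_0$ independent of $R$. Since $w$ is unbounded, we can fix $R$ so that in addition $H_0M/w(R)\leq1/2$.

As in \citet{dms84}, the inverse of the banded matrix $A^0$ decays geometrically. Precisely,
\[
(A^0)^{-1}=\frac1{2\lambda_2}\sum_{m\geq0}\left(\Id-\frac{A^0}{2\lambda_2}\right)^m,
\]
and the $m$th power has bandwidth $mR$ and operator norm at most $\varrho^m$, where $\varrho=1-\lambda_1/(4\lambda_2)$. Hence
\[
\nu_w((A^0)^{-1})\leq H_1:=\frac1{2\lambda_2}\sum_{m\geq0}(2mR+1)w(mR)\varrho^m<\infty .
\]
Finally, $A^{-1}=\sum_{m\geq0}(-(A^0)^{-1}F)^m(A^0)^{-1}$, where $\nu(F)\leq M/w(R)$ and $\nu_w(F)\leq M$. By (\ref{eq:product}), the $m$th term has $\nu_w$ at most $c_w(2m+1)^{\gamma+1}2^{-m}\max(H_1,2MH_0^2)$. Summing over $m$ proves (ii). \hfill$\Box$

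\vspace{2mm}
\noindent{\bf PROOF of Theorem \ref{thm:upper}} We have $\lambda_{\sup}^{-1}\leq D_{O,O}\leq\lambda_{\inf}^{-1}$ and $[D_{O,O}]_w\leq M$. By (\ref{eq:schur}) and Proposition \ref{prop:wiener}(i),
\[
\sum_{\tau\in I}\|\bE_{t,\tau}\|\leq\sum_{s\in O}\|\bD_{t,s}\|\sum_{s'\in O}\|[D_{O,O}^{-1}]_{s,s'}\|\sum_{\tau\in I}\|\bD_{s',\tau}\|\leq HM\sum_{s\in O}\|\bD_{t,s}\|.
\]
Every $s\in O$ has $|s-t|\geq d_t$, so the last sum is at most $M/w(d_t)$. \hfill$\Box$

\subsection{Proof of results in Section \ref{sec:necessary}}\label{app:necessary}

The lower bounds in Theorems \ref{thm:necessary} and \ref{thm:exact} come from a single construction, which extends the Toy Example. Fix a weight $w$ and a number $N\geq1$.

\begin{defin}[Cascade]
A cascade of width $R\in\mathbb N$ and depth $h\geq0$ is a rooted tree whose vertices are distinct points of $\{0,\ldots,R-1\}$, whose root is $0$, and all of whose leaves are $h$ edges from the root. The edge from $x$ to a child $y$ carries a coefficient $u(x,y)>0$, and for every vertex $x$
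\begin{equation}\label{eq:cascade}
\sum_yu(x,y)^2\leq1,\qquad\sum_yu(x,y)\,w(|x-y|)\leq N,
\end{equation}
where the sums are over the children of $x$. The gain $G$ is the sum, over all leaves, of the product of the coefficients on the path from the root.
\end{defin}

A cascade of width $R$ also has every larger width. We use three constructions.
\begin{itemize}
\item {\bf Point} A single vertex has width $1$, depth $0$ and gain $1$.
\item {\bf Star} Join $0$ to $1,\ldots,B$ with coefficients $B^{-1/2}$. If $\sqrt B\,w(B)\leq N$, this is a cascade of width $2B$, depth $1$ and gain $\sqrt B$.
\item {\bf Composition} Take two cascades with parameters $(R_1,h_1,G_1)$ and $(R_2,h_2,G_2)$, and let $R=2R_1R_2$. For each leaf $x$ of the first, translate a copy of the second by $R_1+xR_2$, and make its root the only child of $x$, with coefficient $\min(1,N/w(R))$. The copies are disjoint from each other and from the first cascade, and they lie in $\{0,\ldots,R-1\}$. The result is a cascade with
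\begin{equation}\label{eq:compose}
\textrm{width }R=2R_1R_2,\quad\textrm{depth }h_1+h_2+1,\quad\textrm{gain }G_1G_2\min(1,N/w(R)).
\end{equation}
\end{itemize}

The next lemma turns a cascade into an inverse covariance.

\begin{lemma}\label{lem:embed}
Take a cascade of width $R\leq n$, depth $h$ and gain $G$. Let $1\leq t\leq n$ and
\[
u_{\rm in}=\min\{p^{-1/2},1/w(n+1-t)\},\qquad u_{\rm out}=\min\{1,N/w(2R)\}.
\]
There is a symmetric block matrix $T$ with nonnegative entries and zero diagonal blocks, supported on the times $\{t\}\cup[n+1-R,n+R]$, such that
\begin{equation}\label{eq:Tbounds}
\|T\|\leq4,\qquad\sup_s\sum_{\tau\neq s}w(|s-\tau|)\|T_{s,\tau}\|_{\max}\leq\frac{2N}p+1,
\end{equation}
and the following holds. Let $\bar T$ be symmetric with $\bar T\geq T$ entrywise and $\|\bar T\|\leq4$. If $D=\mu(\Id-\rho\bar T)$ with $\mu>0$ and $0<\rho<1/4$, then
\begin{equation}\label{eq:lower}
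\cE_n(t)\geq\mu\rho^{h+2}\,p\,u_{\rm in}u_{\rm out}\,G .
\end{equation}
\end{lemma}
\noindent{\bf PROOF} Place the vertex $x$ of the cascade at the unobserved time $n+1+x$. Give each leaf $x$ one child, at the observed time $n-x$, with coefficient $u_{\rm out}$. The new edge has length $2x+1\leq2R$, so the enlarged tree still satisfies (\ref{eq:cascade}). Let $U$ be the scalar matrix whose (child, parent) entries are the coefficients of this tree. Its columns have disjoint supports and Euclidean norm at most one, so $\|U\|\leq1$.

Let ${\bf 1}\in\R^p$ be the vector of ones, $e_1$ the first basis vector, and $P=p^{-1}{\bf 1}{\bf 1}'$. Let $V$ have the single nonzero block $V_{n+1,t}=u_{\rm in}{\bf 1}e_1'$, so that $\|V\|=u_{\rm in}\sqrt p\leq1$. Define
\[
T=(U+U')\otimes P+V+V'.
\]
Then $\|T\|\leq4$. In the weighted sum in (\ref{eq:Tbounds}), the children of $s$ contribute at most $N/p$, its parent at most $N/p$, and $V+V'$ at most $1$. This proves (\ref{eq:Tbounds}).

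By (\ref{eq:schur}) and the Neumann series,
\[
E=\mu\sum_{m\geq0}\rho^{m+2}\,\bar T_{I,O}\bar T_{O,O}^m\bar T_{O,I},
\]
and every term has nonnegative entries. In the column of the first component at time $t$, keep only the term $m=h$ and only the paths that go from $t$ to the root, down to a leaf, and on to the child of that leaf. Since $P{\bf 1}={\bf 1}$, these paths add $\mu\rho^{h+2}p\,u_{\rm in}u_{\rm out}G$ to the column sum. As $E$ is symmetric, (\ref{eq:lower}) follows. \hfill$\Box$

\vspace{2mm}
\noindent Any such $D$ is bounded and positive definite with a bounded inverse. It is therefore the inverse covariance of a Gaussian time series.

\vspace{2mm}
\noindent{\bf PROOF of Theorem \ref{thm:necessary}} We may assume $\varepsilon<1/2$. Let $p=1$ and $\mu=1$, and fix $\rho<1/4$ with $(1+4\rho)/(1-4\rho)\leq1+\varepsilon$. For an integer $B$ to be chosen, let
\[
N=\sqrt B\,w(B),\qquad b=\log(4B),\qquad n_k=(4B)^{2^k},\qquad\xi=2\int_{2b}^\infty\frac{\phi(y)}{y^2}\,dy .
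\]
Since (\ref{eq:cond}) fails, $\xi\to0$ as $B\to\infty$. By (\ref{eq:dyadic}),
\begin{equation}\label{eq:xi}
\sum_{k\geq1}2^{-k}\log w(n_k)=\sum_{k\geq1}2^{-k}\phi(2^kb)\leq b\xi .
\end{equation}
Let $\mathcal T_0$ be the star with $B$ leaves, and let $\mathcal T_k$ be the composition of $\mathcal T_{k-1}$ with itself. By (\ref{eq:compose}), $\mathcal T_k$ has width $n_k/2$ and depth $2^{k+1}-1$, and its gain satisfies $G_k\geq G_{k-1}^2/w(n_k)$. With (\ref{eq:xi}) this gives
\[
2^{-k}\log G_k\geq\tfrac12\log B-b\xi=b/2-\log2-b\xi .
\]
For $k\geq1$, let $T_k$ be the matrix that Lemma \ref{lem:embed} gives for $\mathcal T_k$ with $n=n_k$ and $t=n_k/2$. It is supported on $[n_k/2,3n_k/2]$. These intervals are disjoint, because $n_{k+1}=n_k^2>3n_k$. Hence $\bar T=\sum_{k\geq1}T_k$ also satisfies (\ref{eq:Tbounds}). The matrix $D=\Id-\rho\bar T$ then has the required spectrum, and $[D]_w\leq2N+1$.

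At stage $k$, both $u_{\rm in}$ and $u_{\rm out}$ are at least $1/w(n_k)$, which is at least $\exp(-2^kb\xi)$ by (\ref{eq:xi}). Using (\ref{eq:lower}), $2^{k+1}+1\leq3\cdot2^k$ and $\log n_k=2^kb$, we obtain
\[
\frac{\log\cE_{n_k}(n_k/2)}{\log n_k}\geq\frac12-3\xi-\frac{\log2+3\log(1/\rho)}{b}.
\]
For large $B$ the right hand side exceeds $1/2-\varepsilon$, for all $k\geq1$. Finally, $C=\sum_m\rho^m\bar T^m$ has nonnegative terms that include the paths counted in (\ref{eq:lower}). So row $n_k/2$ of $C$ also has sum at least $n_k^{1/2-\varepsilon}$. \hfill$\Box$

\subsection{Proof of results in Section \ref{sec:exact}}\label{app:exact}

In this section $w(x)=x^K$, $L=p^{1/K}$, $\sigma=1/(2K)$ and $d=d_t$. The letter $c$ denotes a positive constant that depends only on $K$, $M$, $\lambda_{\inf}$ and $\lambda_{\sup}$, and may change from line to line.

\vspace{2mm}
\noindent{\bf PROOF of Theorem \ref{thm:exact}, upper bounds} Take $\cX=\R^p$ and fix a component $a$. Let $y=(\bD_{s,t}e_a)_{s\in O}$ and $z=D_{O,O}^{-1}y$. By (\ref{eq:schur}), the row of $E$ for component $a$ at time $t$ is $D_{I,O}z$. Thus it is enough to bound $\sqrt p\,\|D_{I,O}z\|_1$. The assumptions give
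\begin{equation}\label{eq:y}
\|y\|_1\leq\sqrt p\,Md^{-K},\qquad\|z\|_2\leq\lambda_{\sup}\|y\|_2\leq\lambda_{\sup}\min(\lambda_{\inf}^{-1},\sqrt p\,Md^{-K}).
\end{equation}

(i) Let $I_i=\{\tau\in I:2^i\leq d_\tau<2^{i+1}\}$. This set has at most $2^{i+1}$ points and is empty if $2^i>n$. All blocks of $D_{I_i,O}$ have lag at least $2^i$, so by (F1) $\|D_{I_i,O}\|\leq\min(\lambda_{\inf}^{-1},pM2^{-iK})$. Applying the Cauchy--Schwarz inequality on each $I_i$, and using $K>1/2$, we have
\[
\|D_{I,O}z\|_1\leq c\sum_{i\geq0:\,2^i\leq n}2^{i/2}\min(1,p2^{-iK})\,\|z\|_2\leq c\min(n,L)^{1/2}\|z\|_2 .
\]
Together with (\ref{eq:y}) this proves the upper bound in (i).

(ii) Write $\sigma=j+1+f$ with $0\leq f<1$, so that $\beta=2^j(1+f)$. Set
\[
\eta=\frac{1-f}{(j+2)\log(ep)}\leq\frac12,\qquad N=p\max(M,\lambda_{\sup}^{-1}),\qquad Y_0=N\lambda_{\sup}\geq1 .
\]
Let $A=D_{J,J}$ for a finite set $J\subset O$. Then $[A]_K\leq N$ and $\|A^{-1}\|_{2\to2}\leq Y_0/N$. Suppose that $\|A^{-1}\|_{q\to q}\leq Y/N$ with $Y\geq1$, and that $0<\delta=1/r-1/q\leq(1-\eta)K$. Lemma \ref{lem:step} with $\alpha=K$ and $S=(2Y)^{1/K}$ gives
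\[
\|A^{-1}\|_{r\to r}\leq\frac{12}{\eta}\,\frac{Y^{1+\delta/K}}N .
\]
Starting from $q=2$, we take $j$ steps of size $(1-\eta)K$ and then one step of size $\{f+(j+1)\eta\}K$. The last step is allowed because $(j+2)\eta\leq1-f$. We arrive at
\[
\frac1r=\frac12+K(j+f+\eta)=1-(1-\eta)K .
\]
Each of the $j+1$ steps raises $Y$ to a power of at most $2$, and the product of these powers is at most $\beta+2^j(j+1)\eta$. Since $Y_0=cp$ and $\eta\leq1/\log(ep)$, we conclude that
\[
\|A^{-1}\|_{r\to r}\leq Y^*/N,\qquad\textrm{where}\quad Y^*=c\,\eta^{-(2^{j+1}-1)}p^\beta .
\]
By (F3) and Fatou's lemma, $\|z\|_r\leq(Y^*/N)\|y\|_r\leq(Y^*/N)\|y\|_1$.

For $s\in O$ at distance $i$ from $I$ we have $\sum_{\tau\in I}\|\bD_{\tau,s}\|\leq Ni^{-K}$, and each distance $i\geq1$ occurs twice. The exponent conjugate to $r$ is $1/\{(1-\eta)K\}$. By H\"older's inequality,
\[
\|D_{I,O}z\|_1\leq N\|z\|_r\Big(2\sum_{i\geq1}i^{-1/(1-\eta)}\Big)^{(1-\eta)K}\leq\frac2\eta\,Y^*\|y\|_1 .
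\]
With (\ref{eq:y}) this gives $\cE_n(t)\leq c\,\eta^{-2^{j+1}}p^{1+\beta}d^{-K}$, which is the upper bound in (ii). \hfill$\Box$

\vspace{2mm}
\noindent{\bf PROOF of Theorem \ref{thm:exact}, lower bounds} The assumptions are invariant under the time reversal $s\mapsto n+1-s$, so we may suppose that $d=n+1-t$. We use cascades with $N=p$. Let $\mu=(\lambda_{\inf}^{-1}+\lambda_{\sup}^{-1})/2$, and fix $\rho\in(0,1/4)$ so small that $\mu(1\pm4\rho)\in[\lambda_{\sup}^{-1},\lambda_{\inf}^{-1}]$ and $3\mu\rho\leq M$. By (\ref{eq:Tbounds}), the matrix $D=\mu(\Id-\rho T)$ of Lemma \ref{lem:embed} satisfies Assumptions \ref{as:lambda} and \ref{as:K}. Therefore any cascade of width at most $n$, whose depth is bounded in terms of $K$, gives
\begin{equation}\label{eq:W}
\cW(n,t,p)\geq c\sqrt p\,\min(1,\sqrt p\,d^{-K})\,u_{\rm out}G .
\end{equation}

Let $m=\lceil1+\sigma\rceil$. We first show that for every integer $1\leq R\leq L$ there is a cascade of width $R$ and depth at most $2m$ with
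\begin{equation}\label{eq:base}
G\geq8^{-m/2}\sqrt R .
\end{equation}
Let $B=\lfloor R^{1/m}/4\rfloor$. If $B=0$, then $R<4^m$ and a point satisfies (\ref{eq:base}). Otherwise $B^{K+1/2}\leq L^{(K+1/2)/m}\leq p$, so the star with $B$ leaves is a cascade. Compose $m$ such stars, one after another. After $i$ stars the width is $(4B)^i/2\leq R\leq L$, so all the linking coefficients equal $1$. The gain is $B^{m/2}\geq(R^{1/m}/8)^{m/2}$, which proves (\ref{eq:base}).

(i) Take $R=\lfloor\min(n,L)\rfloor$. Then $u_{\rm out}\geq2^{-K}$ and $G\geq c\min(n,L)^{1/2}$. Substituting into (\ref{eq:W}) proves the lower bound in (i).

(ii) Start from the cascade in (\ref{eq:base}) with $R_0=\lfloor L\rfloor$, whose gain is $G_0\geq cp^\sigma$. Replace it by its composition with itself, and do so $j$ times. After $i$ rounds the width satisfies $2R_i=(2R_0)^{2^i}\leq(2L)^{2^i}$. The linking coefficient in round $i$ is therefore at least $cp^{1-2^i}$, and $G_i\geq cG_{i-1}^2p^{1-2^i}$. By induction,
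\[
G_i\geq c\,p^{2^i(\sigma+1-i)-1},\qquad0\leq i\leq j .
\]
Likewise $u_{\rm out}\geq cp^{1-2^j}$, so that $u_{\rm out}G_j\geq cp^{2^j(\sigma-j)}=cp^\beta$. If $d\geq(2L)^{2^j}$, then $R_j\leq n$ and $\sqrt p\,d^{-K}\leq1$. Now (\ref{eq:W}) gives $\cW(n,t,p)\geq cp^{1+\beta}d^{-K}$. \hfill$\Box$

\section{Proofs for Section \ref{sec:fourier}}\label{app:fourier}

\noindent{\bf PROOF of Theorem \ref{thm:fourier}} Let
\[
m_n=\sum_{t\in I}\sum_{s\in O}\|\bD_{t,s}\|\leq\sum_{t=1}^n\frac M{w(d_t)}\leq2M\sum_{j=1}^n\frac1{w(j)}.
\]
The matrix inside the norm in the definition of $\Delta_n$ equals
\[
-\frac1n\sum_{t\in I}\sum_{\tau\in O}\bD_{t,\tau}e^{-it\omega_{k_1}+i\tau\omega_{k_2}}-\frac1n\sum_{t,\tau\in I}\bE_{t,\tau}e^{-it\omega_{k_1}+i\tau\omega_{k_2}}.
\]
The first term has norm at most $m_n/n$. For the second, take unit vectors $x_1,x_2\in\mathbb C^p$ and let $f_l=(e^{it\omega_{k_l}}x_l)_{t\in I}$ for $l=1,2$. Then
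\[
\|D_{O,I}f_l\|_2^2\leq\|D_{O,I}f_l\|_\infty\|D_{O,I}f_l\|_1\leq Mm_n .
\]
By (\ref{eq:schur}), $|f_1^*Ef_2|\leq\lambda_{\sup}Mm_n$. Hence $\Delta_n\leq(1+\lambda_{\sup}M)m_n/n$, which proves the upper bound.

For the lower bound, let $p=1$ and $u_t=1/\{2w(2t-1)\}$ for $t\geq1$. Let $D$ have unit diagonal, entries $\bD_{t,1-t}=\bD_{1-t,t}=-u_t$ for $t\geq1$, and zeros elsewhere. It is a direct sum of $2\times2$ matrices, with $1/2\leq D\leq3/2$ and $[D]_w\leq1/2$. By (\ref{eq:schur}), $\widetilde D_n$ is diagonal with entries $1-u_t^2$, whereas ${\boldsymbol\Gamma}_t(\omega_n)=1-u_t$. Taking $k_1=k_2=n$ gives
\[
\Delta_n\geq\frac1n\sum_{t=1}^nu_t(1-u_t)\geq\frac1{4n}\sum_{t=1}^n\frac1{w(2t-1)}\geq\frac1{8n}\sum_{j=1}^n\frac1{w(j)},
\]
where the last step uses that $w$ is non-decreasing. \hfill$\Box$

\section{Proofs for Section \ref{sec:var}}\label{app:var}

\noindent{\bf PROOF of Corollary \ref{cor:var}} Let $Q=\{s:s<t\}$ and $J=\{t-m,\ldots,t-1\}$. Arranged as block rows, the two sets of coefficients are $\Phi=C_{\{t\},Q}C_{Q,Q}^{-1}$ and $\Phi^{(m)}=C_{\{t\},J}C_{J,J}^{-1}$. The normal equations at the times in $J$ read
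\[
\Phi_JC_{J,J}+\Phi_{Q\setminus J}C_{Q\setminus J,J}=C_{\{t\},J}=\Phi^{(m)}C_{J,J}.
\]
Therefore $\Phi^{(m)}-\Phi_J=\Phi_{Q\setminus J}\,C_{Q\setminus J,J}\,C_{J,J}^{-1}$. The block row sums of $C_{Q\setminus J,J}$ are at most $M$, and those of $C_{J,J}^{-1}$ are at most $H$ by Proposition \ref{prop:wiener}(i). This proves the inequality with $c=HM$.

If $w$ is doubling, Proposition \ref{prop:wiener}(ii) applied to $C_{Q,Q}$, together with (\ref{eq:product}), bounds $\sum_{j\geq1}w(j)\|\Phi_{t,j}\|$ by a constant. Hence $\sum_{j>m}\|\Phi_{t,j}\|$ is at most a constant times $1/w(m)$. \hfill$\Box$

\end{document}
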